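\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}{Construction}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ut}{\mathcal{T}\text{-}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\edge}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\pa}{par}
\renewcommand{\labelenumi}{\alph{enumi})}

\begin{document}

\title{Asymptotically Optimal Codes over Trees\\ with Large Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
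\maketitle

\begin{abstract}
A \emph{code over trees} is a set of labeled trees over $n$ nodes, every two of which differ in at least $d$ edges. Such a code corrects $d-1$ edge erasures, and the basic problem is to find its largest size $A(n,d)$. We show that $A(n,d)=((1/2+o(1))n)^{n-d}$ whenever $\sqrt n\log n\ll n-d\ll n$. The best previous lower bound in this range was $((n-d)/2e)^{n-d}$. The new lower bound also holds when $n-d$ is linear in $n$. For \emph{systematic} codes, which protect an arbitrary tree, we show that the optimal number of check bits is $d\log n+(n-d)+o(n)$ for every $d\ge n/2$, and we attain it with polynomial-time encoding and erasure decoding. For $d=n-3$, where only codes of linear size were known, we prove that $A(n,n-3)=(1/2+o(1))n^2$ along an infinite sequence of values of $n$. Lastly, we prove the conjecture of Yohananov and Yaakobi that the star has the smallest ball and the path tree has the largest, for every radius up to $n-5$.
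\end{abstract}

\section{Introduction}\label{sec:intro}

Many data structures are trees whose information is carried by pointers, that is, by edges. When several pointers are lost, the tree falls apart into a forest, and some redundancy is needed in order to tell how the pieces were connected. The relevant measure is the \emph{tree distance}, which counts the edges of one labeled tree that are missing from another.

Yohananov and Yaakobi~\cite{YY} introduced codes under this distance and asked for the largest size $A(n,d)$ of a code over $n$ nodes with distance $d$. They bounded $A(n,d)$ for fixed $d$. For large distance they proved that $A(n,n-1)=\lfloor n/2\rfloor$, $A(n,n-2)=n$, and, for $n\ge 9$, $A(n,n-3)\le n^2$. Their largest codes with $d>n/2$ have quadratic size. They posed the problems of improving the bounds on $A(n,d)$, of finding an optimal construction for $d=n-3$, and of locating the distances for which $A(n,d)=\Theta(n^2)$. They also conjectured that, for a fixed radius and large $n$, the smallest ball is centered at a star and the largest at a path tree.

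The best bounds for large distance are due to Li, Zhong, Chen, and Zhang~\cite{LZCZ}. With $k=n-d=o(n)$, their results give
\begin{equation}\label{eq:old}
\Big(\frac{k}{2e}\Big)^{k}\le A(n,n-k)\le \Big(\big(\tfrac12+o(1)\big)n\Big)^{k}.
\end{equation}
For $k=n^{\kappa}$ with $\kappa<1$, even the logarithms of the two sides differ by a constant factor. For $d=\delta n$ they obtained codes of size about $(c_\delta n)^{k}$, where $c_\delta$ is decreasing, $c_{1/2}=1/8$, and $c_\delta\to0$ as $\delta\to1$. They also proved that $\lfloor 3n/2\rfloor\le A(n,n-3)\le n(n+2)/2$ for $n\ge13$, and suggested that the upper bound is nearly tight. For special values of $n$, they used polynomials of small degree to construct codes of size $\Omega(n^2)$ and $\Omega(n^3)$ with distance $n-4$ and $n-13$, respectively. The opposite question, on families of trees that pairwise share many edges, is answered in~\cite{FHI,IK}.

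In this paper we show that the upper bound in~\eqref{eq:old} is the correct one as soon as $k\gg\sqrt n\log n$. A rooted tree is described by its list of parents, but the tree distance is not the Hamming distance between such lists, since replacing one edge may reverse a long path. We remove this difficulty by fixing in advance a direction for every possible edge. Among the trees that follow these directions the two distances coincide. Every node is left with about $n/2$ possible parents, and this is exactly the base in~\eqref{eq:old}. An algebraic geometry code over an alphabet of this size then gives the result. By varying the directions we cover all trees, and the resulting systematic codes are optimal up to $o(n)$ bits for every $d\ge n/2$. We also construct asymptotically optimal codes with $d=n-3$ for infinitely many $n$, and we prove the conjecture on balls.

Several ingredients are classical. Converting $q$-ary codes to constant weight codes goes back to Kautz and Singleton~\cite{KS}, and algebraic geometry codes were used in this way by Ericson and Zinoviev~\cite{EZ}. The operation by which we vary the directions is known as switching of tournaments~\cite{BC}. Our codes with $d=n-3$ start from the semi-biplane obtained from a finite plane and an involution~\cite{Hughes}. The result on balls relies on the generalized tree shift of Csikv\'ari~\cite{Cs1,Cs2}.

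The rest of the paper proceeds as follows. Section~\ref{sec:defs} contains the definitions and the known tools, and Section~\ref{sec:main} states the main results. Section~\ref{sec:upper} gives the bounds that our constructions will meet. Balls of trees are studied in Section~\ref{sec:balls}, and the constructions are presented in Section~\ref{sec:const}. Section~\ref{sec:conc} lists the questions that remain open. Two determinant computations are deferred to the appendices.

\section{Definitions and Preliminaries}\label{sec:defs}

We follow the notation of~\cite{YY}. The set of all trees over the nodes $v_0,\dots,v_{n-1}$ is denoted by $\bT(n)$, so that $|\bT(n)|=n^{n-2}$. The undirected edge between $x$ and $y$ is $\edge{x}{y}$, and $E(T)$ is the edge set of $T$. We write $\log$ for the logarithm to base $2$, $\varphi$ for Euler's function, and $f\ll g$ for $f=o(g)$.

\begin{definition}
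The \emph{tree distance} between $T_1,T_2\in\bT(n)$ is $d_\cT(T_1,T_2)=n-1-|E(T_1)\cap E(T_2)|$. A $\ut(n,M,d)$ \emph{code} is a set of $M$ trees in $\bT(n)$ whose pairwise distances are at least $d$. The largest such $M$ is denoted by $A(n,d)$.
\end{definition}

Throughout the paper, $1\le d\le n-1$ and $k=n-d$. Thus, a set of trees has distance at least $d$ if and only if every two of them share at most $k-1$ edges.

Often the tree is dictated by the data and cannot be chosen from a code. It is then protected by check bits, which are assumed to be stored reliably.

\begin{definition}
A \emph{systematic code of distance $d$ with $s$ check bits} is a map $h:\bT(n)\to\{0,1\}^s$ such that $d_\cT(T_1,T_2)\ge d$ for all distinct $T_1,T_2$ with $h(T_1)=h(T_2)$. The smallest such $s$ is denoted by $s(n,d)$.
\end{definition}

Equivalently, every tree $T$ can be recovered from $h(T)$ and the forest that remains after at most $d-1$ of its edges are erased. The BCH construction of~\cite{YY} is of this kind and uses about $2(d-1)\log n$ check bits.

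\begin{definition}
The number of trees at distance at most $t$ from $T\in\bT(n)$ is denoted by $V_T(n,t)$. It is denoted by $V^\star(n,t)$ if $T$ is a star, and by $V^-(n,t)$ if $T$ is a path tree.
\end{definition}

We use the following known facts.

\begin{itemize}
\item \emph{Completing a forest}~\cite{YY}. A forest over $n$ nodes with connected components $C_1,\dots,C_d$ is contained in exactly $n^{d-2}\prod_i|C_i|$ trees of $\bT(n)$.
\item \emph{The matrix-tree theorem}~\cite[Sec.~5.6]{Stanley}. Let $L$ be the out-degree Laplacian of a digraph with weighted arcs. The total weight of the spanning trees directed towards a node $v$ is the principal minor of $L$ obtained by deleting $v$. The sum of these $n$ minors is the product of the eigenvalues of $L$, with one zero omitted. An undirected graph is treated by taking both directions of every edge. The Laplacian $L_G$ of a simple graph $G$ over $m$ nodes has all its eigenvalues in $[0,m]$.
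\item \emph{Darroch's rule}~\cite{Darroch}. If $p_1,\dots,p_m\in[0,1]$, then the coefficient sequence of $\prod_i(1-p_i+p_iz)$ is log-concave, and every index at which it attains its maximum differs from $\sum_ip_i$ by at most one.
\item \emph{Primes.} By the prime number theorem for arithmetic progressions, the ratio between consecutive primes congruent to $3$ modulo $4$ tends to $1$. For all large $x$ there is a prime in $[x-x^{0.525},x]$~\cite{BHP}.
\end{itemize}

We also need codes whose length is about twice the alphabet size. This is too long for Reed--Solomon codes, so we use a standard family of algebraic geometry codes.

\begin{lemma}\label{lem:AG}
Let $p\equiv3\pmod4$ be a prime, $q=p^2$, and $g=3(p-1)/2$. For all $1\le k\le m\le 4q-3p$ there is a linear code of length $m$ over $\F_q$, of dimension at least $k-g$, in which distinct codewords agree in at most $k-1$ positions. A parity-check matrix can be computed in time polynomial in $q$.
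\end{lemma}

\begin{IEEEproof}
Since $4$ divides $p+1$, the curve $y^4=x^p+x$ has $4q-3p$ affine points over $\F_q$. It has a single place at infinity, where $x$ and $y$ have poles of order $4$ and $p$, and they have no other poles~\cite[Prop.~6.4.1 and Ex.~6.4.2]{Stich}. Consider the monomials $x^iy^j$ with $i\ge0$, $0\le j\le3$, and $4i+pj\le k-1$. Their pole orders are distinct. Exactly $g$ nonnegative integers are not of the form $4i+pj$, so there are at least $k-g$ such monomials. A nonzero linear combination of them has at most $k-1<m$ zeros. Evaluating the monomials at $m$ affine points therefore gives a generator matrix of the required code.
\end{IEEEproof}

\section{Main Results}\label{sec:main}

The first theorem is our main result on the size of codes over trees.

\begin{theorem}\label{th:A}
The following properties hold as $n\to\infty$.
\begin{enumerate}
\item Uniformly for $1\le k\le n-1$,
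\[
A(n,n-k)\ge\Big(\big(\tfrac12-o(1)\big)n\Big)^{k-2\sqrt n}.
\]
\item If $\sqrt n\log n\ll k\ll n$, then
\[
A(n,n-k)=\Big(\big(\tfrac12+o(1)\big)n\Big)^{k}.
\]
\item If $k\gg\sqrt n$, then $\log A(n,n-k)=(1+o(1))k\log n$.
\item Uniformly for $1\le k\le n-1$, $A(n,n-k)=\Omega\big(n^{-1}(n/3)^{\lceil k/3\rceil}\big)$, and $\log A(n,n-k)=\Theta(k\log n)$.
\end{enumerate}
\end{theorem}

The lower bounds come from Construction~\ref{con:1}, the upper bounds come from Theorem~\ref{th:johnson}, and the proof is completed in Section~\ref{sub:1}. For $d=\delta n$, part a) replaces the constant $c_\delta$ of~\cite{LZCZ} by $1/2$, which is larger for all $\delta\ge1/8$. Part d) gives $A(n,d)=\Omega(n^3)$ for all $d\le n-10$. Hence, $A(n,d)=\Theta(n^2)$ is possible only for $n-9\le d\le n-3$.

For systematic codes we determine the linear term on the whole upper half of the range of distances.

\begin{theorem}\label{th:B}
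Uniformly for $n/2\le d\le n-1$,
\[
s(n,d)=d\log n+(n-d)+o(n).
\]
For every $1\le d\le n-1$, there is an explicit systematic code of distance $d$ with at most $d\log n+(n-d)+o(n)$ check bits, whose encoder and erasure decoder run in polynomial time.
\end{theorem}

This follows from Theorems~\ref{th:clique} and~\ref{th:syst}. For comparison, a greedy coloring based on the estimates in~\cite{LZCZ} is not efficient and uses about $\log\binom nd$ more bits.

The next theorem concerns the distance $n-3$, and is proved in Section~\ref{sub:3}.

\begin{theorem}\label{th:C}
The following properties hold.
\begin{enumerate}
\item If $q\ge4$ is a prime power and $n=q+2$, then $A(n,n-3)\ge\lfloor q/2\rfloor\varphi(q-1)$.
\item If $n=2^p+2$ and $p\to\infty$ through the primes, then $A(n,n-3)=(\frac12+o(1))n^2$.
\item For all $n$, $A(n,n-3)=\Omega(n^{1.475})$.
\end{enumerate}
\end{theorem}

Lastly, in Section~\ref{sec:balls} we prove the conjecture of~\cite{YY}, without assuming that the radius is fixed or that $n$ is large. The case $t=1$ was proved in~\cite{YY}.

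\begin{theorem}\label{th:D}
For all $1\le t\le n-5$ and all $T\in\bT(n)$,
\[
V^\star(n,t)\le V_T(n,t)\le V^-(n,t).
\]
Equality holds on the left only for stars, and on the right only for path trees.
\end{theorem}

\section{Upper Bounds on Codes over Trees}\label{sec:upper}

The two bounds of this section are simple, and our contribution is to show that they are attained. The first is the Johnson bound for constant weight codes~\cite{Johnson}. A slightly stronger form for trees appears in~\cite{LZCZ}.

\begin{theorem}\label{th:johnson}
It holds that $A(n,n-k)\le(en/2)^k$. If $k\le n/2$, then $A(n,n-k)\le(n/2)^ke^{k^2/n}$.
\end{theorem}

\begin{IEEEproof}
Every set of $k$ edges belongs to at most one codeword-tree. Hence,
\[
A(n,n-k)\le\frac{\binom{n(n-1)/2}{k}}{\binom{n-1}{k}}\le\Big(\frac n2\Big)^k\prod_{i=0}^{k-1}\Big(1-\frac{i}{n-1}\Big)^{-1}.
\]
The product is at most $e^k$, since $k!\binom{n-1}{k}\ge((n-1)/e)^k$. If $k\le n/2$, then the inequality $(1-x)^{-1}\le e^{2x}$ for $0\le x\le1/2$ bounds it by $e^{k(k-1)/(n-1)}\le e^{k^2/n}$.
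\end{IEEEproof}

The second bound limits the efficiency of systematic codes.

\begin{theorem}\label{th:clique}
If $n/2\le d\le n-1$, then $s(n,d)\ge(d-2)\log n+(n-d)$.
\end{theorem}

\begin{IEEEproof}
Since $k\le n/2$, there is a forest that consists of $k$ disjoint edges and $n-2k$ isolated nodes. It has $d$ connected components and is contained in $2^kn^{d-2}$ trees. Every two of these trees are at distance at most $d-1$, so they must all receive different check bits.
\end{IEEEproof}

\section{Balls of Trees of Arbitrary Radius}\label{sec:balls}

In this section we prove Theorem~\ref{th:D}. We first express all the distances from a given tree by one determinant.

\begin{lemma}\label{lem:gf}
For every $T\in\bT(n)$,
\[
G_T(z)\triangleq\sum_{T'\in\bT(n)}z^{|E(T)\cap E(T')|}=n^{n-2}\det\Big(I+\frac{z-1}{n}L_T\Big).
\]
\end{lemma}

\begin{IEEEproof}
In the complete graph, give weight $z$ to the edges of $T$ and weight $1$ to the other edges. The Laplacian is $nI-J+(z-1)L_T$, where $J$ is the all-ones matrix. If $0,\lambda_1,\dots,\lambda_{n-1}$ are the eigenvalues of $L_T$, then its eigenvalues are $0$ and $n+(z-1)\lambda_i$ for $1\le i\le n-1$. By the matrix-tree theorem, $G_T(z)=\frac1n\prod_i(n+(z-1)\lambda_i)$.
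\end{IEEEproof}

Note that $V_T(n,t)$ is the sum of the coefficients of $z^j$ in $G_T(z)$ over $j\ge n-1-t$. We compare these sums using the following operation from~\cite{Cs1}.

\begin{definition}\label{def:shift}
Let $H_1,H_2$ be rooted trees, each with at least one edge, and let $x_1,\dots,x_m$ be a path with $m\ge2$. Let $T$ be the tree obtained by identifying the root of $H_1$ with $x_1$ and the root of $H_2$ with $x_m$. Let $T'$ be obtained by identifying both roots with $x_1$. Then $T'$ is called a \emph{shift} of $T$.
\end{definition}

Csikv\'ari~\cite{Cs2} showed that the change of the Laplacian characteristic polynomial under a shift factors into three terms. We need the location and the sum of the roots of these terms, so a full proof of the next lemma is given in Appendix~\ref{app:shift}.

\begin{lemma}\label{lem:shift}
If $T'$ is a shift of $T\in\bT(n)$, then there are $\gamma>0$ and $\mu_1,\dots,\mu_{n-4}\in(0,n]$, with $\sum_i\mu_i\le2n-8$, such that
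\[
\det(I+yL_T)-\det(I+yL_{T'})=\gamma y^2\prod_{i=1}^{n-4}(1+\mu_iy).
\]
\end{lemma}

\begin{lemma}\label{lem:mono}
If $T'$ is a shift of $T\in\bT(n)$ and $1\le t\le n-5$, then $V_{T'}(n,t)<V_T(n,t)$.
\end{lemma}

\begin{IEEEproof}
Let $p_i=\mu_i/n\in(0,1]$, and write $\prod_{i=1}^{n-4}(1-p_i+p_iz)=\sum_j\pi_jz^j$. By Lemmas~\ref{lem:gf} and~\ref{lem:shift},
\[
G_T(z)-G_{T'}(z)=\gamma n^{n-4}(z-1)^2\sum_j\pi_jz^j.
\]
The sum of the coefficients over $j\ge n-1-t$ telescopes, and gives
\begin{equation}\label{eq:diff}
V_T(n,t)-V_{T'}(n,t)=\gamma n^{n-4}(\pi_{n-3-t}-\pi_{n-2-t}).
\end{equation}
We have $\sum_ip_i<2$. In particular, at most one $p_i$ equals $1$, so $\pi_j>0$ for $1\le j\le n-4$. By Darroch's rule, the maximum of $\pi_j$ is attained only at indices $j\le2$. Log-concavity now implies that $\pi_j>\pi_{j+1}$ for all $2\le j\le n-4$. The index $j=n-3-t$ is in this range, so~\eqref{eq:diff} is positive.
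\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:D}]
A shift increases the number of leaves by one. A tree that is not a star has an edge with no leaf among its ends, and so it admits a shift with $m=2$. Hence, every tree is transformed into a star by a sequence of shifts.

Next, assume that $T'$ is not a path tree. Start from a leaf $x_m$ and walk to the first node $x_1$ of degree at least three. Divide the other branches at $x_1$ into two nonempty groups $H_1,H_2$. This presents $T'$ as a shift of a tree with fewer leaves. Hence, every tree is obtained from a path tree by a sequence of shifts. The theorem follows from Lemma~\ref{lem:mono}.
\end{IEEEproof}

\begin{remark}
The range of $t$ cannot be extended to $n-3$. By Lemma~\ref{lem:gf}, $G_T(z)/n^{n-2}$ tends to $ze^{z-1}$ for a star, whose nonzero eigenvalues are $n,1,\dots,1$. It tends to $e^{2(z-1)}$ for a path tree, whose eigenvalues are at most $4$ and sum to $2n-2$. The balls of radius $n-3$ thus contain fractions of $\bT(n)$ tending to $1-e^{-1}$ and $1-3e^{-2}$, respectively, and the first is the larger.
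\end{remark}

\section{Constructions of Codes over Trees}\label{sec:const}

We present three families of codes. The first proves Theorem~\ref{th:A}, the second is systematic, and the third has distance $n-3$.

\subsection{A Construction of Codes with Large Distance}\label{sub:1}

Let $n\ge12$, let $q$ be an integer with $n/3\le q\le(n-1)/2$, and let $\Sigma=\{1,\dots,q\}$. Indices of nodes are taken modulo $n$. For a word $\bw=(w_1,\dots,w_{n-1})\in\Sigma^{n-1}$, let $\Gamma_{\bw}$ be the graph with the edges
\[
\edge{v_i}{v_{i+w_i}},\qquad 1\le i\le n-1.
\]
The Hamming distance is denoted by $d_H$.

\begin{lemma}\label{lem:iso}
Every graph $\Gamma_{\bw}$ has $n-1$ edges, and $\Gamma_{\bw},\Gamma_{\bw'}$ share exactly $n-1-d_H(\bw,\bw')$ edges.
\end{lemma}

\begin{IEEEproof}
If $\edge{v_i}{v_{i+a}}=\edge{v_j}{v_{j+b}}$ with $a,b\in\Sigma$, then either $(i,a)=(j,b)$ or $a+b\equiv0\pmod n$. The second option is impossible, since $2\le a+b\le n-1$. Thus, an edge determines both its position in the word and the symbol at this position.
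\end{IEEEproof}

Not every $\Gamma_{\bw}$ is a tree. The next lemma, which is proved in Appendix~\ref{app:count}, shows that this costs only a factor of order $n$.

\begin{lemma}\label{lem:count}
There is an absolute constant $c_0>0$ such that $\Gamma_{\bw}\in\bT(n)$ for at least $c_0q^{n-1}/n$ words $\bw\in\Sigma^{n-1}$.
\end{lemma}

\begin{construction}\label{con:1}
Identify $\Sigma$ with an abelian group of order $q$. Let $\cC\subseteq\Sigma^{n-1}$ be a code of Hamming distance at least $d$. For $\bu\in\Sigma^{n-1}$, let
\[
\cC_{\cT}(\bu)=\{\Gamma_{\bw}\mid \bw\in\cC+\bu\}\cap\bT(n).
\]
\end{construction}

\begin{theorem}\label{th:transfer}
For some $\bu$, the set $\cC_\cT(\bu)$ is a $\ut(n,M,d)$ code with $M\ge c_0|\cC|/n$.
\end{theorem}

\begin{IEEEproof}
Translation preserves the Hamming distance, so by Lemma~\ref{lem:iso} every set $\cC_\cT(\bu)$ has tree distance at least $d$. Every word belongs to $\cC+\bu$ for exactly $|\cC|$ of the $q^{n-1}$ choices of $\bu$. By Lemma~\ref{lem:count}, the average size of $\cC_\cT(\bu)$ is at least $c_0|\cC|/n$.
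\end{IEEEproof}

For small $k$ we apply the construction to a repeated Reed--Solomon code.

\begin{corollary}\label{cor:RS}
If $q$ is a prime power and $\ell=\lceil(n-1)/q\rceil\in\{2,3\}$, then $A(n,n-k)\ge c_0q^{\lceil k/\ell\rceil}/n$.
\end{corollary}

\begin{IEEEproof}
Choose $n-1$ evaluation points in $\F_q$, using each element at most $\ell$ times. Distinct polynomials of degree less than $\lceil k/\ell\rceil$ agree in at most $\ell(\lceil k/\ell\rceil-1)\le k-1$ of these positions. Their evaluations form a code of size $q^{\lceil k/\ell\rceil}$ and distance at least $n-k$. Now apply Theorem~\ref{th:transfer}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:A}]
Let $p$ be the largest prime with $p\equiv3\pmod4$ and $p^2\le(n-1)/2$, and let $q=p^2$. Then $q=(\frac12-o(1))n$. For large $n$ we have $q\ge n/3$, $n-1\le4q-3p$, and $g=3(p-1)/2\le1.1\sqrt n$. Lemma~\ref{lem:AG} gives a code of length $n-1$, distance at least $n-k$, and size at least $q^{k-g}$. By Theorem~\ref{th:transfer}, for large $n$,
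\[
A(n,n-k)\ge\frac{c_0}{n}q^{k-g}\ge q^{k-2\sqrt n}.
\]
This proves a). For $k\le n/2$, combining this with Theorem~\ref{th:johnson} gives
\[
q^{1-2\sqrt n/k}\le A(n,n-k)^{1/k}\le\frac n2e^{k/n}.
\]
Under the assumptions of b), both sides are $(\frac12+o(1))n$. Part c) follows from a) and the bound $A(n,n-k)\le(en/2)^k$.

The first claim in d) is Corollary~\ref{cor:RS}. It implies that $\log A(n,n-k)=\Omega(k\log n)$ for $k\ge6$. For $k\le5$ the same holds because $A(n,n-k)\ge A(n,n-1)=\lfloor n/2\rfloor$. The matching upper bound is Theorem~\ref{th:johnson}.
\end{IEEEproof}

\subsection{A Construction of Systematic Codes}\label{sub:2}

Construction~\ref{con:1} uses only the trees that follow one fixed orientation. In order to protect every tree, we use a family of $2^{n-1}$ orientations, chosen so that each tree follows one of them and each of them is nearly regular. Naming the orientation costs $n-1$ bits. In return, one bit is saved for every erased edge, since a node has only about $n/2$ possible parents.

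\begin{lemma}\label{lem:skew}
There is an explicit skew-symmetric $n\times n$ matrix $Q$, with entries $\pm1$ off the diagonal, whose spectral norm is at most $\sqrt{2n}$.
\end{lemma}

\begin{IEEEproof}
We use the classical doubling of skew Hadamard matrices. Let $Q_1=(0)$ and
\[
Q_{2m}=\begin{pmatrix}Q_m&Q_m+I\\ Q_m-I&-Q_m\end{pmatrix}.
\]
By induction, $Q_m$ is skew-symmetric, has entries $\pm1$ off the diagonal, and satisfies $Q_m^2=-(m-1)I$. Hence, its norm is $\sqrt{m-1}$. Take the power of two with $n\le m<2n$, and let $Q$ be the leading principal submatrix of $Q_m$ of order $n$.
\end{IEEEproof}

Index the rows and columns of $Q$ by $0,\dots,n-1$. For $\bb\in\{\pm1\}^n$, let $D_{\bb}$ be the orientation of the complete graph in which $v_i\to v_j$ if and only if $b_iQ_{ij}b_j=1$. Root every tree at $v_0$, and let $v_{\pa(i)}$ be the parent of $v_i$.

\begin{lemma}\label{lem:switch}
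For every $T\in\bT(n)$ there is a unique $\bb$ with $b_0=1$ such that every edge of $T$ is directed in $D_{\bb}$ from the child to the parent.
\end{lemma}

\begin{IEEEproof}
The requirement is that $b_i=Q_{i,\pa(i)}b_{\pa(i)}$ for all $i\ge1$. These equations determine the entries of $\bb$ one by one, going down from the root.
\end{IEEEproof}

Let $p$ be the smallest prime with $p\equiv3\pmod4$ and $p^2\ge n/2+n^{3/4}$, and let $q=p^2=(\frac12+o(1))n$. A node is called \emph{heavy} if its out-degree in $D_{\bb}$ exceeds $q$, and \emph{light} otherwise.

\begin{lemma}\label{lem:heavy}
For every $\bb$ there are at most $\sqrt n/2$ heavy nodes.
\end{lemma}

\begin{IEEEproof}
The out-degree of $v_i$ is $(n-1+b_i(Q\bb)_i)/2$. Thus, $(Q\bb)_i^2>4n^{3/2}$ for every heavy node. By Lemma~\ref{lem:skew}, $\sum_i(Q\bb)_i^2\le2n^2$.
\end{IEEEproof}

For large $n$, Lemma~\ref{lem:AG} gives a linear code of length $n-1$ over $\F_q$ with distance at least $d$. It has a parity-check matrix $H$ with at most $n-1-(k-g)=d-1+g$ rows, where $g=O(\sqrt n)$. Fix an order of the elements of $\F_q$.

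\begin{construction}\label{con:2}
Given $T\in\bT(n)$, compute the vector $\bb$ of Lemma~\ref{lem:switch}. Define $\bw\in\F_q^{n-1}$ as follows. If $v_i$ is light and its parent is its $j$-th out-neighbor in $D_{\bb}$, then $w_i$ is the $j$-th element of $\F_q$. If $v_i$ is heavy, then $w_i=0$. The check bits $h(T)$ consist of
\begin{enumerate}
\item the signs $b_1,\dots,b_{n-1}$,
\item the parents of the heavy nodes other than $v_0$, listed in the order of these nodes and padded to $\lfloor\sqrt n/2\rfloor$ entries,
\item the syndrome $H\bw$.
\end{enumerate}
\end{construction}

\begin{theorem}\label{th:syst}
The map $h$ is a systematic code of distance $d$ with at most $d\log n+(n-d)+o(n)$ check bits, uniformly in $d$. Encoding and erasure decoding take polynomial time.
\end{theorem}

\begin{IEEEproof}
The number of check bits is at most
\[
(n-1)+\frac{\sqrt n}{2}\lceil\log n\rceil+\lceil(d-1+g)\log q\rceil.
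\]
Since $\log q=\log n-1+o(1)$, this equals $d\log n+(n-d)+o(n)$.

Assume that at most $d-1$ edges of $T$ are erased. From $\bb$ the decoder constructs $D_{\bb}$ and finds the heavy nodes, and then it reads their parents from $h(T)$. By Lemma~\ref{lem:switch}, the direction of each surviving edge in $D_{\bb}$ tells which of its ends is the child. The decoder therefore knows $w_i$ for all $i$, except for the light nodes whose edge to the parent was erased. There are at most $d-1$ such positions, and their locations are known. Every $d-1$ columns of $H$ are linearly independent, so Gaussian elimination recovers $\bw$ from $H\bw$. This determines all the parents, and hence $T$. All the steps take polynomial time.

Finally, if two trees with the same check bits share at least $n-d$ edges, then their common forest is decoded to both of them. Hence, they are equal.
\end{IEEEproof}

Theorems~\ref{th:clique} and~\ref{th:syst} prove Theorem~\ref{th:B}.

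\subsection{A Construction of $\ut(n,M,n-3)$ Codes}\label{sub:3}

Here every two codeword-trees may share only two edges. Let $q\ge4$ be a prime power, and use the elements of $\F_q$ as nodes. The map $x\mapsto1-x$ pairs up the elements of
\[
W=\{x\in\F_q\mid 2x\ne1\}.
\]
Let $\cM=\{\edge{x}{1-x}\mid x\in W\}$ be the resulting matching, and let $U\subset W$ contain one end of each of its edges. Then $|W|=2\lfloor q/2\rfloor$ and $|U|=\lfloor q/2\rfloor$. Let $\cA$ contain one element from each pair $\{a,a^{-1}\}$ of primitive elements of $\F_q$. Since $q\ge4$, no primitive element equals $\pm1$, so $|\cA|=\varphi(q-1)/2\le|U|$.

For $a\in\cA$ and $c\in W$, let
\[
f_{a,c}(x)=c+a(x-c).
\]
As $a$ is primitive, the edges $\edge{x}{f_{a,c}(x)}$ with $x\ne c$ form a single cycle through $\F_q\setminus\{c\}$. Such an edge belongs to $\cM$ if and only if $(1+a)(x-c)=1-2c$. This equation has exactly one solution, and the solution is not $c$. Removing the corresponding edge leaves a path $P_{a,c}$ through $\F_q\setminus\{c\}$, which has no edge in $\cM$.

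\begin{lemma}\label{lem:paths}
Let $(a,c)\ne(a',c')$ be in $\cA\times W$. The paths $P_{a,c}$ and $P_{a',c'}$ share no edge if $c=c'$, at most one edge if $a=a'$, and at most two edges otherwise.
\end{lemma}

\begin{IEEEproof}
If $\edge{x}{f_{a,c}(x)}$ is a common edge, then $x\ne c$, and
\[
f_{a,c}(x)=f_{a',c'}(x)\quad\text{or}\quad f_{a,c}(x)=f_{a',c'}^{-1}(x).
\]
By the choice of $\cA$ we have $a\ne1/a'$, so the second equation has exactly one solution. The first has exactly one solution if $a\ne a'$, and none if $a=a'$. If $c=c'$, then the solution of both equations is $x=c$, which is excluded.
\end{IEEEproof}

Lemma~\ref{lem:paths} leaves room for two more edges that depend only on $c$, and for one that depends only on $a$. These three edges are enough to complete every path to a tree.

\begin{construction}\label{con:3}
Let $n=q+2$, with the nodes $\F_q\cup\{\infty_1,\infty_2\}$. Fix an injection $\eta:\cA\to U$. For $(a,c)\in\cA\times W$, let $T_{a,c}$ consist of $P_{a,c}$ and the three edges
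\[
\edge{\infty_1}{c},\qquad \edge{\infty_2}{\eta(a)},\qquad
e_c=\begin{cases}\edge{c}{1-c},&c\in U,\\ \edge{\infty_2}{c},&c\in W\setminus U.\end{cases}
\]
\end{construction}

\begin{theorem}\label{th:n3}
The graphs $T_{a,c}$ form a $\ut(n,\lfloor q/2\rfloor\varphi(q-1),n-3)$ code.
\end{theorem}

\begin{IEEEproof}
The graph $T_{a,c}$ has $(q-2)+3=n-1$ edges. If $c\in U$, then $e_c$ connects $c$ to the path, and $\infty_1,\infty_2$ are leaves attached to $\F_q$. If $c\notin U$, then $\eta(a)\ne c$ lies on the path, and $\eta(a),\infty_2,c,\infty_1$ are joined in this order. In both cases $T_{a,c}$ is connected, so it is a tree.

None of the added edges belongs to any of the paths. The edges $\edge{\infty_1}{c}$ and $e_c$ each determine $c$, and the edge $\edge{\infty_2}{\eta(a)}$ determines $a$. Moreover, the last edge is never of the form $e_{c'}$, because $\eta(a)\in U$. Thus, for distinct pairs $(a,c)$ and $(a',c')$, the two trees share two added edges if $c=c'$, one if $a=a'$, and none otherwise. By Lemma~\ref{lem:paths}, they share at most two edges in total. In particular they are distinct, and their number is $|\cA||W|$.
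\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:C}]
Part a) is Theorem~\ref{th:n3}. For b), let $q=2^p$. The order of $2$ modulo any prime divisor of $q-1$ is $p$, so all these divisors exceed $p$. There are at most $p/\log p$ of them, and hence $\varphi(q-1)\ge(q-1)(1-1/\log p)$. Together with the upper bound of~\cite{LZCZ}, for $n\ge13$ we get
\[
\frac{(n-2)(n-3)}{2}\Big(1-\frac1{\log p}\Big)\le A(n,n-3)\le\frac{n(n+2)}2.
\]

For c), let $n$ be large. Choose a prime $q\in[n-n^{0.525},n]$ and a prime $p\in[n^{0.525},2n^{0.525}]$. Since $\varphi(q-1)=q^{1-o(1)}$, there is a subset $\cA'\subseteq\cA$ of size $\lfloor q/p\rfloor$. Fix an injection $\psi:\cA'\times\F_p\to\F_q$. Since $p^2\ge q$, we can also fix an injection $c\mapsto(c_1,c_2)$ from $U$ to $\F_p^2$. Add to $\F_q$ another $n-q\le p$ nodes $z_j$, indexed by distinct elements $j\in\F_p$. For $(a,c)\in\cA'\times U$, take the tree that consists of $P_{a,c}$, the edge $\edge{c}{1-c}$, and the edges
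\[
\edge{z_j}{\psi(a,c_1+jc_2)}\quad\text{for all }j.
\]
Consider the trees of two distinct pairs $(a,c)$ and $(a',c')$. If $a\ne a'$, then they share no edge at the new nodes, and they share an edge of $\cM$ only if $c=c'$. If $a=a'$, then they share no edge of $\cM$, and they share at most one edge at the new nodes, since $c_1+jc_2=c_1'+jc_2'$ has at most one solution $j$. By Lemma~\ref{lem:paths}, they share at most two edges in every case. The size of this code is $\lfloor q/p\rfloor\lfloor q/2\rfloor=\Omega(n^{1.475})$.
\end{IEEEproof}

\section{Conclusion}\label{sec:conc}

We determined $A(n,d)^{1/(n-d)}$ asymptotically for $\sqrt n\log n\ll n-d\ll n$, and the optimal number of check bits, up to $o(n)$, for all $d\ge n/2$. We also found asymptotically optimal codes of distance $n-3$ for infinitely many $n$, and identified the extremal balls for every radius up to $n-5$. The following questions are not settled by our results.
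\begin{enumerate}
\item Find $\log A(n,n-k)$ asymptotically for $4\le k=O(\sqrt n)$. We determined only its order. By Theorem~\ref{th:transfer}, a better $q$-ary code of length $2q$ would give a better code over trees.
\item For $d=\delta n$, find the behavior of $A(n,d)^{1/(n-d)}/n$. The lower bound $1/2$ and the known upper bounds meet only as $\delta\to1$.
\item Find the linear term of $s(n,\delta n)$ for $\delta<1/2$.
\item Decide whether $A(n,n-3)=(\frac12+o(1))n^2$ for all $n$.
\end{enumerate}

\appendices

\section{}\label{app:shift}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:shift}]
Both sides are polynomials in $y$, so we may assume that $y>0$. For $i=1,2$, let $H_i$ have $h_i\ge2$ nodes and root degree $\Delta_i\ge1$. Listing the root first, write
\[
L_{H_i}=\begin{pmatrix}\Delta_i&\bu_i^\top\\ \bu_i&N_i\end{pmatrix},\qquad K_i=N_i-\frac{\bu_i\bu_i^\top}{\Delta_i},
\]
and note that $\bu_i^\top\bu_i=\Delta_i$. The matrix $K_i$ is a Schur complement of the positive semidefinite matrix $L_{H_i}$, whose rank is $h_i-1$. Hence, $K_i$ is positive semidefinite of rank $h_i-2$. Its eigenvalues are at most the largest eigenvalue of $N_i$, which is at most $h_i\le n$. Its trace is $2(h_i-1)-\Delta_i-1\le2h_i-4$. Define
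\[
X_i=\det(I+yN_i),\qquad
R_i=\det\begin{pmatrix}y\Delta_i&y\bu_i^\top\\ y\bu_i&I+yN_i\end{pmatrix}=y\Delta_i\det(I+yK_i).
\]

Let $B=I+yL_P$, where $P$ is the path $x_1,\dots,x_m$. In the matrices $I+yL_T$ and $I+yL_{T'}$, eliminate the non-root nodes of $H_1$ and $H_2$ by taking Schur complements. The elimination of $H_i$ contributes the factor $X_i$ to the determinant, and adds
\[
\sigma_i=y\Delta_i-y^2\bu_i^\top(I+yN_i)^{-1}\bu_i=R_i/X_i
\]
to the diagonal entry of $B$ at which $H_i$ is attached. Let $B_1$, $B_m$, and $B_{1m}$ be the principal minors of $B$ obtained by deleting $x_1$, $x_m$, and both, respectively. An empty determinant equals $1$. Then
\begin{align*}
\det(I+yL_T)&=X_1X_2\big(\det B+\sigma_1B_1+\sigma_2B_m+\sigma_1\sigma_2B_{1m}\big),\\
\det(I+yL_{T'})&=X_1X_2\big(\det B+(\sigma_1+\sigma_2)B_1\big).
\end{align*}
By the symmetry of the path, $B_1=B_m$. Also, $B_{1m}=\det(I+yK_0)$, where $K_0$ is the principal submatrix of $L_P$ on the inner nodes. This matrix is positive definite of order $m-2$, its trace is $2(m-2)$, and its eigenvalues are at most $m\le n$. The difference between the two determinants is therefore
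\[
R_1R_2B_{1m}=\Delta_1\Delta_2\,y^2\prod_{i=0}^2\det(I+yK_i).
\]
Let $\gamma=\Delta_1\Delta_2$, and let the numbers $\mu_i$ be the nonzero eigenvalues of $K_0,K_1,K_2$. Since $n=h_1+h_2+m-2$, there are $h_1+h_2+m-6=n-4$ of them, and their sum is at most $2(h_1+h_2+m-6)=2n-8$.
\end{IEEEproof}

\section{}\label{app:count}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:count}]
Consider the digraph with the arcs $v_i\to v_{i+a}$ for all $i$ and all $a\in\Sigma$. Let $\tau$ be the number of its spanning trees directed towards $v_0$. Each of them equals $\Gamma_{\bw}$ for a different word $\bw$, so it suffices to bound $\tau$ from below.

The Laplacian of this digraph is circulant. With $\omega=e^{2\pi\sqrt{-1}/n}$, its eigenvalues are $q(1-\zeta_j)$ for $0\le j\le n-1$, where $\zeta_j=\frac1q\sum_{a=1}^q\omega^{ja}$ and $\zeta_0=1$. By symmetry, every root has the same number of directed spanning trees. The matrix-tree theorem thus gives
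\[
\tau=\frac{q^{n-1}}{n}\prod_{j=1}^{n-1}|1-\zeta_j|.
\]
By the orthogonality of characters,
\[
\sum_{j=1}^{n-1}\zeta_j=-1,\qquad\sum_{j=1}^{n-1}|\zeta_j|^2=\frac nq-1\le2.
\]
Summing the geometric series, and using $q\ge n/3$ and $n\ge12$, we get for all $j\ne0$ that
\[
|\zeta_j|\le\frac{1}{q\sin(\pi/n)}\le\frac{3}{12\sin(\pi/12)}<0.97.
\]
For $|\zeta|\le0.97$, the power series of the logarithm gives
\[
\ln|1-\zeta|\ge-\operatorname{Re}\zeta-\frac{|\zeta|^2}{2(1-|\zeta|)}\ge-\operatorname{Re}\zeta-17|\zeta|^2.
\]
Hence, $\prod_{j\ne0}|1-\zeta_j|\ge e^{1-34}$, and the lemma holds with $c_0=e^{-33}$.
\end{IEEEproof}

\end{document}
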